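# A second-moment proof of the limit theorems for the Wasserstein test of the angular measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lhaut and Segers found the null limit law of a weighted Wasserstein goodness-of-fit statistic for the angular measure of bivariate extremes. They also proved that its quantiles can be estimated by plugging in the fitted parameter. We give a short, self-contained proof of both theorems under the same hypotheses. The proof includes the linearization of the rank-based estimators, which is the hard part and which the original proof imports. The tools are Chebyshev's inequality, dominated convergence and the finite-dimensional central limit theorem.

## 1. Known results and what is new

The main results of Lhaut and Segers [LS24] are their Theorems 3 and 4, restated below as Theorems A and B. The only proof we know has three substantial parts.

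1. A uniform expansion of the empirical angular measure is quoted from [LS23], which builds on [EHP01, ES09]. It uses purpose-built Vapnik–Chervonenkis classes of perturbed sets, a uniform central limit theorem, and weighted approximations of tail empirical and quantile processes.
2. A separate expansion of the empirical stable tail dependence function follows [EKS12] and uses a Skorokhod construction and Vervaat's lemma. Quantitative versions are in [BCEV26].
3. Theorem B uses entropy bounds for four classes of functions, followed by a series of operator norm estimates.

The theorems are due to Lhaut and Segers; what is new here is the proof. Since the statistic is an integral, it suffices to linearize at one angle at a time, with a bound on the mean error.

Passing to ranks changes the number of observations in a set only through those that cross its boundary, and almost all of these lie in a thin strip. Their displacements are essentially determined by the observations *outside* the strip. Given those, the observations inside are independent, so a variance computation replaces stochastic equicontinuity.

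One proposition obtained this way replaces parts 1 and 2. One lemma on integrals then gives both the limit law and its continuity in the parameter, replacing part 3. We use no result from the papers above. We neither need nor claim their supremum-norm expansions.

Some ingredients have precedents. Magnifying a strip around a boundary is the viewpoint of [EK11]. Replacing a uniform bound by a variance bound is in the spirit of [G71]. Lemma 4 is a simple case of a known principle [CK86], and we include its proof.

## 2. The theorems

### Setting

Let $X_1,\dots,X_n$ be i.i.d. in $\mathbb R^2$ with continuous margins $F_1,F_2$, and put $U_{ij}=1-F_j(X_{ij})$. Assume that $\Lambda^t=t^{-1}P(U_1/t\in\cdot)$ converges vaguely on $[0,\infty]^2\setminus\{(\infty,\infty)\}$ to a measure $\Lambda$ as $t\downarrow0$. Then $\Lambda$ has Lebesgue margins and $\Lambda(tB)=t\Lambda(B)$. By (A1) below, we may work in $(0,\infty)^2$.

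Fix $p\in[1,\infty]$ and define
$$C_\theta=\{z:\|(1/z_1,1/z_2)\|_p\ge1,\ \arctan(z_2/z_1)\le\theta\},$$
$$H_j(t)=\{z:z_j\le t\},\qquad A_x=H_1(x_1)\cup H_2(x_2).$$
The angular measure has distribution function $\Phi(\theta)=\Lambda(C_\theta)$ and normalization $Q=\Phi/\Phi(\pi/2)$. The stable tail dependence function is $\ell(x)=\Lambda(A_x)$, with partial derivatives $\dot\ell_j\in[0,1]$. The margins of $\Lambda$ give $\int f\,dQ=0$ for the Lipschitz function
$$f(\theta)=(\sin\theta-\cos\theta)/\|(\sin\theta,\cos\theta)\|_p .$$

Let $1\le k\le n$, with $k\to\infty$ and $k/n\to0$. Let $R_{ij}$ be the marginal ranks. Put $\hat Z_{ij}=(n+1-R_{ij})/k$ and $\hat\Gamma_n=k^{-1}\sum_i\delta_{\hat Z_i}$. The estimators are
$$\hat\Phi(\theta)=\hat\Gamma_n(C_\theta),\qquad \hat Q=\hat\Phi/\hat\Phi(\pi/2),\qquad \hat\ell(x)=k^{-1}\#\{i:\hat Z_{ij}<x_j+\tfrac1{2k}\text{ for some }j\},$$
$$\tilde Q(\theta)=\hat Q(\theta)-\frac{\bar f}{\int(f-\bar f)^2d\hat Q}\int_{[0,\theta]}(f-\bar f)\,d\hat Q,\qquad \bar f=\int f\,d\hat Q .$$

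A model is a family of angular measures $\Phi_r$, $r\in\mathcal R\subset\mathbb R^d$, with densities $\varphi_r$ and total masses $m_r$. Write $Q_r,\ell_r,\Lambda_r$ for the associated objects and $\varrho_r=\varphi_r/m_r$. The density of $\Lambda_r$ is
$$\lambda_r(z)=\frac{z_1z_2}{(z_1^2+z_2^2)\|z\|_p}\,\varphi_r(\arctan(z_2/z_1)).$$
Given an estimator $\hat r$ and a positive integrable weight $q$, the test statistic is
$$T_n=\sqrt k\int_0^{\pi/2}|\tilde Q-Q_{\hat r}|\,q\,d\theta .$$

### Hypotheses

We work under the null hypothesis $\Phi=\Phi_{r_0}$, with $r_0$ interior to $\mathcal R$. Only parameters near $r_0$ matter. The following are Assumptions 1, 2, 3 and 5(2) of [LS24]. Their Assumption 5(1) is not needed.

**(A1)** $\Lambda$ has no mass at points with an infinite coordinate, and has a density $\lambda$ that is continuous on $[0,\infty)^2\setminus\{0\}$.

**(A2)** $U_1$ has a density $c$. For some $\tau>0$, we have $k=o(n^{2\tau/(2\tau+1)})$ and, as $t\downarrow0$,
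$$\int_{A_{(1,1)}\cap(0,1/t]^2}|tc(tz)-\lambda(z)|\,dz+\Phi(t)+\Phi(\tfrac\pi2)-\Phi(\tfrac\pi2-t)=O(t^\tau).$$

**(A3)** The map $r\mapsto Q_r$ is differentiable at $r_0$ in supremum norm. (Hadamard and Fréchet differentiability coincide on $\mathbb R^d$.) Each $\varrho_r(\theta)$ is differentiable in $r$, the gradient $\nabla\varrho_{r_0}$ is integrable, and $\nabla Q_r(\theta)=\int_0^\theta\nabla\varrho_r$. For a finite measure $\sigma$ on $[0,1]^2$ and some $g\in L^2(\sigma)^d$,
$$\sqrt k(\hat r-r_0)=\int\sqrt k(\hat\ell-\ell)\,g\,d\sigma+o_P(1).$$

**(A4)** With $\eta(\theta)=\min(\tan\theta,\cot\theta)$, there is $\nu\in(0,1)$ such that
$$\sup_\theta\eta(\theta)^\nu\{|\varphi_r-\varphi_{r_0}|+|\nabla\varphi_r-\nabla\varphi_{r_0}|\}(\theta)\to0\qquad(r\to r_0).$$

### The limit

For a set-indexed process $W$, write $W_j(t)=W(H_j(t))$. Put $x_p(\theta)=\|(1,\cot\theta)\|_p$ and $y_p(t)=(1-t^{-p})^{-1/p}$. For $0<\theta\le\pi/2$, define
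$$
\begin{aligned}
\alpha_r(\theta)={}&W(C_\theta)+\int_0^{x_p(\theta)}\lambda_r(t,t\tan\theta)\{W_1(t)\tan\theta-W_2(t\tan\theta)\}\,dt\\
&+\begin{cases}\int_{x_p(\theta)}^\infty\lambda_r(t,y_p(t))\{W_1(t)y_p'(t)-W_2(y_p(t))\}\,dt,&p<\infty,\\[3pt]
-W_1(1)\int_1^{1\vee\tan\theta}\lambda_r(1,t)\,dt-W_2(1)\int_{1\vee\cot\theta}^\infty\lambda_r(t,1)\,dt,&p=\infty,\end{cases}
\end{aligned}\tag{1}
$$
where the first integral is $0$ at $\theta=\pi/2$. Then define
$$
\begin{gathered}
\beta_r=\frac{\alpha_r-Q_r\,\alpha_r(\pi/2)}{m_r},\qquad
\gamma_r(\theta)=\beta_r(\theta)+\frac{\int_0^{\pi/2}\beta_rf'}{\int f^2dQ_r}\int_0^\theta f\,dQ_r,\\
I_r=\int\Big\{W(A_x)-\sum_j\dot\ell_{r,j}(x)W_j(x_j)\Big\}g(x)\,d\sigma(x),\qquad G_r=\gamma_r-\nabla Q_r\cdot I_r .
\end{gathered}\tag{2}
$$
Summands with $x_j=0$ are zero. We show the dependence on $W$ by square brackets, and put $L_r[W]=\int|G_r[W]|\,q\,d\theta$.

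Let $\mathbb W^r$ be the centred Gaussian process with covariance $\Lambda_r(B\cap B')$. It is $L^2$-continuous along the families $C_\theta$, $A_x$ and $H_j(t)$, so we take a version that is jointly measurable on them. Set $L_r=L_r[\mathbb W^r]$ and $\mathcal Q_r(w)=\inf\{t\ge0:P(L_r\le t)\ge w\}$.

**Theorem A.** *Under (A1)–(A3), $T_n$ converges in law to $L_{r_0}$.*

**Theorem B.** *Under (A1)–(A4), for every consistent estimator $\hat r$ and every $w_1\in(0,1)$,*
$$\sup_{0\le w\le w_1}|\mathcal Q_{\hat r}(w)-\mathcal Q_{r_0}(w)|\to0\quad\text{in probability}.$$

In [LS24], quantiles are defined for levels in $(0,1)$, although local uniformity is printed for subintervals of $[0,1]$. The level $w=1$ must be excluded: as Section 7 shows, that quantile is infinite unless the limit variable is zero.

## 3. Preliminaries

Put $Z_i=(n/k)U_i$ and
$$\Gamma_n=k^{-1}\sum_i\delta_{Z_i},\qquad\Lambda_n=E\Gamma_n=\Lambda^{k/n},\qquad\mathbb W_n=\sqrt k(\Gamma_n-\Lambda_n).$$
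Then $\Lambda_n(H_j(t))=\min(t,n/k)$ and, almost surely,
$$\hat Z_{ij}=\Gamma_n(H_j(Z_{ij}))=Z_{ij}+k^{-1/2}\,\mathbb W_n(H_j(Z_{ij})).\tag{3}$$

Points of $A_{(1,1)}$ outside $(0,1/t]^2$ have angle within $t$ of $0$ or $\pi/2$. So (A2) gives the total variation bound $|\Lambda^t-\Lambda|(A_{(1,1)})=O(t^\tau)$. Since $|\Lambda^t-\Lambda|(MB)=M|\Lambda^{Mt}-\Lambda|(B)$, we get
$$\sqrt k\,|\Lambda_n-\Lambda|(A_{(M,M)})\to0\qquad\text{for every }M>0.\tag{4}$$
On Borel subsets of $A_{(M,M)}$, the covariances of $\mathbb W_n$ therefore converge to those of $\mathbb W^{r_0}$. Its summands are bounded by $k^{-1/2}$, so its finite-dimensional distributions converge too, by Lindeberg's theorem.

For a function $F$ of the sample, let $F^z$ be its value when $Z_1$ is replaced by the point $z$. We have
$$
\begin{gathered}
E\{\mathbb W_n(B)-\mathbb W_n(B')\}^2\le\Lambda_n(B\triangle B'),\qquad|\mathbb W_n^z(B)-\mathbb W_n(B)|\le k^{-1/2},\\
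E\,\mathbb W_n^z(B)^2\le\Lambda_n(B)\quad\text{if }z\notin B.
\end{gathered}\tag{5}
$$
The last expectation equals $\{(n-1)w(1-w)+w^2\}/k$ with $w=P(Z_1\in B)$, which gives that bound.

**Lemma 1.** *For $z\in(0,n/k]^2$, we have $kE\log^2(\hat Z^z_{1j}/z_j)\le1/z_j$.*

*Proof.* Let $\mu=kz_j$. The variable $\zeta=k\hat Z^z_{1j}$ has law $1+\mathrm{Bin}(n-1,\mu/n)$. Thus $E(\zeta/\mu)\le1+1/\mu$ and $E(\mu/\zeta)=1-(1-\mu/n)^n\le1$. Now use $\log^2t\le t+1/t-2$. ∎

**Lemma 2.** *Let $\psi$ be a jointly measurable random function with $|\psi|\le1_B$, determined by the sample points that fall outside the fixed set $B$. Then $E(\int\psi\,d\mathbb W_n)^2\le2\Lambda_n(B)$.*

*Proof.* We may assume $\Lambda_n(B)>0$. Condition on which points fall outside $B$ and on their positions. The other $k\Gamma_n(B)$ points are i.i.d. with law $\Lambda_n(\cdot\cap B)/\Lambda_n(B)$. Let $\bar\psi\in[-1,1]$ be the mean of $\psi$ under this law. Then $\int\psi\,d\mathbb W_n$ has conditional mean $\bar\psi\,\mathbb W_n(B)$ and conditional variance at most $\Gamma_n(B)$. Take expectations. ∎

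### Log-polar coordinates

To treat $C_\theta$ and $A_x$ together, fix any $p\in[1,\infty]$ and $x\in(0,1]^2$. Put $\underline x=\min(x_1,x_2)$ and
$$S(z)=-\log\|(x_1/z_1,x_2/z_2)\|_p,\qquad V(z)=\log(z_2/z_1).$$
Between $z$ and $z'$, each of $S,V$ changes by at most $\sum_j|\log(z_j'/z_j)|$. Also
$$\underline x\,e^{S(z)}\le\min(z_1,z_2)\le2e^{S(z)}.\tag{6}$$

The point with $(S,V)=(s,u)$ is $e^sa(u)$, where $a_1(u)=\|(x_1,x_2e^{-u})\|_p$ and $a_2(u)=e^ua_1(u)$. Let $b=(\log a_2)'\in[0,1]$. With respect to $(\log z_1,\log z_2)$, the gradients of $S$ and $V$ are $(b,1-b)$ and $(-1,1)$, so the Jacobian is $1$. Both functions are smooth, except for $S$ along one ray when $p=\infty$. As $\lambda(tz)=\lambda(z)/t$,
$$\Lambda=e^sh(u)\,ds\,du,\qquad h=a_1a_2\,\lambda(a).\tag{7}$$
The function $h$ is continuous. By (6) it is integrable, since $\int h=\Lambda(S\le0)\le4$, and bounded, since $h=\min(a_1,a_2)\,\lambda(a/\|a\|_\infty)$.

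Moving $z$ in the direction $(W_1(z_1),W_2(z_2))$ changes $S$ and $V$ at the rates
$$D_S(z)=b(V(z))\frac{W_1(z_1)}{z_1}+\{1-b(V(z))\}\frac{W_2(z_2)}{z_2},\qquad D_V(z)=\frac{W_2(z_2)}{z_2}-\frac{W_1(z_1)}{z_1}.$$
For $C=\{S\le0,\ V\le v\}$ with $v\in(-\infty,\infty]$, define
$$\mathcal L_C[W]=W(C)-\int_{-\infty}^vD_S(a(u))\,h(u)\,du-h(v)\int_{-\infty}^0D_V(e^sa(v))\,e^s\,ds,\tag{8}$$
omitting the last term if $v=\infty$. We need two cases.

**The set $C_\theta$.** Take $x=(1,1)$ and $v=\log\tan\theta$. Then $C=C_\theta$, and (8) is exactly (1). To see this, substitute:

- $t=e^sa_1(v)$ in the first integral of (1);
- $t=a_1(u)$ in the second if $p<\infty$, so that $y_p(t)=a_2(u)$, $a_1'=-(1-b)a_1$ and $a_2'=ba_2$;
- $t=e^u$ and $t=e^{-u}$ in the last two if $p=\infty$, where $b=1_{\{u>0\}}$.

The same substitutions apply to every $\alpha_r$, with $h$ replaced by
$$h_r(\log\tan\theta)=\sin\theta\cos\theta\,\varphi_r(\theta).\tag{9}$$

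**The set $A_x$.** In any of these coordinate systems, (7) gives $\ell(x')=\int\max_j(x_j'/a_j)\,h\,du$. Hence
$$\dot\ell_1(x')=\int_{u_0}^\infty\frac h{a_1}\,du,\qquad\dot\ell_2(x')=\int_{-\infty}^{u_0}\frac h{a_2}\,du,\qquad u_0=\log\frac{x_2'}{x_1'}.\tag{10}$$
Take $p=v=\infty$ and $x'=x$. Then $C=A_x$. For $u>u_0$ we have $a_1=x_1$ and $b=1$; for $u<u_0$ we have $a_2=x_2$ and $b=0$. So (8) equals $W(A_x)-\sum_j\dot\ell_j(x)W_j(x_j)$.

## 4. Linearization

Let $\Omega_n=\{\Gamma_n(H_j(3))>2\text{ for }j=1,2\}$. By Chebyshev's inequality, $P(\Omega_n)\to1$.

**Proposition 3.** *Assume (A1) and (A2), and fix $p$ and $x$. For $C=\{S\le0,V\le v\}$, the quantity*
$$E\Big[1_{\Omega_n}\big|\sqrt k\{\hat\Gamma_n(C)-\Lambda(C)\}-\mathcal L_C[\mathbb W_n]\big|\Big]$$
*tends to $0$ for each $v$, and is bounded uniformly in $n$ and $v$.*

*Proof.* Put $K=12/\underline x$ and $\varepsilon_n=\sqrt k\,|\Lambda_n-\Lambda|(e^S\le K)$. By (4) and (6), $\varepsilon_n\to0$. Since $\sqrt k(\Gamma_n-\Lambda)(C)$ is within $\varepsilon_n$ of $\mathbb W_n(C)$, we must match $\sqrt k(\hat\Gamma_n-\Gamma_n)(C)$ with the two integrals in (8).

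**Step 1: boundary crossings.** Write $S_i,V_i$ for the coordinates of $Z_i$, and $\hat S_i,\hat V_i$ for those of $\hat Z_i$. On $\Omega_n$,
$$1_C(\hat Z_i)-1_C(Z_i)=1_{\{\hat V_i\le v,\ e^{S_i}\le K\}}\big(1_{\{\hat S_i\le0\}}-1_{\{S_i\le0\}}\big)+1_{\{S_i\le0\}}\big(1_{\{\hat V_i\le v\}}-1_{\{V_i\le v\}}\big).$$
Without the restriction $e^{S_i}\le K$ this is an algebraic identity. The restriction changes nothing on $\Omega_n$: by (6) and (3), $e^{S_i}>K$ forces both $Z_{ij}>3$, hence both $\hat Z_{ij}>2$, hence $\hat S_i>0$.

We treat the two terms together, using a coordinate $N$ across the boundary and a coordinate $Y$ along it. The second term is absent if $v=\infty$.

| term | $N$ | $Y$ | $J$ | $\chi_i$ |
|---|---|---|---|---|
| radial | $S$ | $V$ | $\{y\le v\}$ | $1\{\hat V_i\le v,\ e^{S_i}\le K\}$ |
| angular | $V-v$ | $S$ | $\{y\le0\}$ | $1\{S_i\le0\}$ |

Let $\rho$ be the continuous density (7) written in the coordinates $(N,Y)$. Given $(t,y)\in\mathbb R^2$, let $z$ be the point with coordinates $(t/\sqrt k,y)$, and let $z^*$ be the point with coordinates $(0,y)$. Thus
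$$\sqrt k\,\Lambda(dz)=\rho(t/\sqrt k,y)\,dt\,dy .$$

Define $\kappa(t,D)=1_{\{t+D\le0\}}-1_{\{t\le0\}}$. Then
$$\int\kappa(t,D)\,dt=-D,\qquad|\kappa(t,D)|\le1_{\{|D|\ge|t|\}}.$$
Each of the two terms has the form
$$\Delta_i=\chi_i\,\kappa\big(\sqrt kN(Z_i),\hat D_i\big),\qquad\hat D_i=\sqrt k\{N(\hat Z_i)-N(Z_i)\}.$$
Let $D(y)$ be $D_S(z^*)$ or $D_V(z^*)$ respectively, computed from $\mathbb W_n$. It suffices to prove
$$E\Big|k^{-1/2}\sum_i\Delta_i+\int_JD(y)\rho(0,y)\,dy\Big|\to0,\tag{11}$$
with a bound uniform in $n$ and $v$.

**Step 2: removing a strip.** Let $B_n=\{|N|\le k^{-1/4},\ Y\in J\}$. This strip lies in $\{e^S\le K\}$, and $\Lambda_n(B_n)\le\Lambda(B_n)+\varepsilon_n\to0$ uniformly in $v$, by (7). Define $D_\circ(y)$ like $D(y)$, but from the process $B\mapsto\mathbb W_n(B\setminus B_n)$. Put
$$\psi=1_{B_n}\,\kappa\big(\sqrt kN,D_\circ(Y)\big).$$
This function is determined by the sample points outside $B_n$. Since
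$$k^{-1/2}\sum_i\psi(Z_i)=\int\psi\,d\mathbb W_n+\sqrt k\int\psi\,d\Lambda_n,$$
Lemma 2 shows that this sum is within $\sqrt{2\Lambda_n(B_n)}+\varepsilon_n$ of $\sqrt k\int\psi\,d\Lambda$ in mean. By exchangeability,
$$k^{-1/2}\sum_iE|\Delta_i-\psi(Z_i)|=\sqrt k\int_{(0,n/k]^2}E|\Delta_1^z-\psi^z(z)|\,\Lambda_n(dz).$$
The integrand is at most $2$ and vanishes off $\{e^S\le K\}$, so replacing $\Lambda_n$ by $\Lambda$ costs at most $2\varepsilon_n$. The left side of (11) is therefore at most $\sqrt{2\Lambda_n(B_n)}+3\varepsilon_n$ plus
$$
\begin{aligned}
&\iint1_{(0,n/k]^2}(z)\,E|\Delta_1^z-\psi^z(z)|\,\rho(t/\sqrt k,y)\,dt\,dy\\
&\quad+\iint E\big|\psi(z)\rho(t/\sqrt k,y)-1_J(y)\kappa(t,D(y))\rho(0,y)\big|\,dt\,dy .
\end{aligned}\tag{12}
$$
We finish by applying dominated convergence to (12).

**Step 3: domination.** By Lemma 1, the Lipschitz property of $S$ and $V$, and (6),
$$E(\hat D_1^z)^2\le4e^{-S(z)}/\underline x\qquad\text{for }z\in(0,n/k]^2 .$$
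By (5) and (6), the variables $D(y)$, $D_\circ(y)$ and, when $z\in B_n$, $D_\circ^z(y)$ have second moments at most $4e^{-S(z^*)}/\underline x$. For $z\in B_n$ we also have $|S(z)-S(z^*)|\le1$.

So in each of the four terms of (12), the second argument of $\kappa$ has second moment at most $Ke^{-S}$, where $e^Sh(V)$ is the density multiplying that term. By Chebyshev's inequality, the term has mean absolute value at most $h(V)\min(e^S,Kt^{-2})$. Taking account of where the terms vanish, both integrands are at most $2\Theta$, where
$$\Theta(t,y)=\begin{cases}K\,h(y)\min(1,t^{-2})&\text{(radial)},\\ \|h\|_\infty\min(e^y,Kt^{-2})\,1_{\{y\le0\}}&\text{(angular)}.\end{cases}$$
Both functions are integrable; for the second, $\int\min(e^y,Kt^{-2})\,dt=4\sqrt{Ke^y}$. Neither depends on $n$ or $v$. This proves the uniform bound.

**Step 4: pointwise convergence.** Fix $t\ne0$ and $y\notin\partial J$ such that $N$ is smooth near $z^*$. This excludes only a null set of $(t,y)$.

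We have $z\to z^*$ and $\Lambda_n(B_n)\to0$. By (3) and (5),
$$\sqrt k(\hat Z^z_{1j}-z_j)=\mathbb W_n(H_j(z_j^*))+o_P(1)=O_P(1).$$
Taylor's formula gives $\hat D_1^z=D(y)+o_P(1)$. By (5), $D_\circ(y)$ and $D^z_\circ(y)$ are also $D(y)+o_P(1)$.

The variable $D(y)$ converges in law to a centred normal variable. Even if degenerate, this limit has no atom at $-t$. Hence $\kappa(t,\cdot)$ takes the same value at all four variables with probability tending to one. Finally, $\chi_1^z\to1_J(y)$ in probability, $1_{B_n}(z)\to1_J(y)$, and $\rho(t/\sqrt k,y)\to\rho(0,y)$. Both integrands in (12) therefore tend to $0$, which proves (11). ∎

## 5. Convergence of integrals

**Lemma 4.** *Let $\xi_n$, $n\le\infty$, be jointly measurable processes on a measurable space $\mathcal T$, with $\sup_{n,t}E\xi_n(t)^2<\infty$. Suppose the finite-dimensional distributions of $\xi_n$ converge to those of $\xi_\infty$. Then $\int\xi_n\,d\mu\to\int\xi_\infty\,d\mu$ in law for every finite signed measure $\mu$.*

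*Proof.* Absorbing the sign and mass of $\mu$ into $\xi_n$, assume $\mu$ is a probability. Draw $t_1,\dots,t_M$ i.i.d. from $\mu$, independently of the processes. The average $M^{-1}\sum_l\xi_n(t_l)$ differs from $\int\xi_n\,d\mu$ by $O(M^{-1/2})$ in $L^2$, uniformly in $n\le\infty$. For fixed $M$, it converges in law to $M^{-1}\sum_l\xi_\infty(t_l)$, by conditioning on the $t_l$. Let $n\to\infty$ and then $M\to\infty$. ∎

Let $\mathcal T$ be the disjoint union of $(0,\pi/2]$, $[0,1]^2$ and two copies of $(0,\infty)$. A set-indexed process $W$ defines a process $\overline W$ on $\mathcal T$, whose values on the four pieces are
$$W(C_\theta),\qquad W(A_x),\qquad W_1(t)/\sqrt t,\qquad W_2(t)/\sqrt t .$$
Call $W$ *standard* if $\overline W$ is jointly measurable with second moments at most $4$. All $\mathbb W_n$ and $\mathbb W^r$ are standard, because $C_\theta,A_x\subset A_{(2,2)}$.

In the coordinates with $x=(1,1)$ we have $z_j^{-1/2}\le e^{-S(z)/2}$. So (8) writes $\alpha_r[W](\theta)-W(C_\theta)$ as the integral of $\overline W$ against a signed measure. This measure is linear in $h_r$ and has total variation at most
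$$\|h_r\|_1+4\|h_r\|_\infty.\tag{13}$$
The operations in (2) are linear combinations with bounded coefficients and integrals against finite measures. Hence, whenever $h_r$ and $\nabla Q_r$ are bounded, as they are at $r_0$,
$$G_r[W](\theta)=\int\overline W\,d\mu_{r,\theta},\qquad\sup_\theta\|\mu_{r,\theta}\|_{TV}<\infty,\tag{14}$$
for signed measures $\mu_{r,\theta}$ that do not depend on $W$.

**Corollary 5.** *Suppose $W^{(n)}$ are standard and the finite-dimensional distributions of $\overline{W^{(n)}}$ converge to those of $\overline{\mathbb W^{r_0}}$. Then $L_{r_0}[W^{(n)}]\to L_{r_0}$ in law.*

*Proof.* By (14), Lemma 4 and the Cramér–Wold device, the finite-dimensional distributions of $G_{r_0}[W^{(n)}]$ converge to those of $G_{r_0}[\mathbb W^{r_0}]$. Their second moments are uniformly bounded, by Minkowski's inequality. Apply Lemma 4 again, to $|G_{r_0}[W^{(n)}]|$ and the measure $q\,d\theta$. ∎

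## 6. Proof of Theorem A

We drop the subscript $r_0$. Write $\approx$ when a difference tends to zero in probability in $L^1(\mu)$, where $\mu=(1+q)\,d\theta+\delta_{\pi/2}$.

**The angular measure.** Proposition 3, Fubini's theorem and dominated convergence give
$$\hat\alpha:=\sqrt k(\hat\Phi-\Phi)\approx\alpha[\mathbb W_n].$$
The right side is bounded in probability in $L^1(\mu)$, by (13). In particular $\hat\Phi(\pi/2)\to\Phi(\pi/2)$ in probability, and
$$\hat\beta:=\sqrt k(\hat Q-Q)=\frac{\hat\alpha-Q\,\hat\alpha(\pi/2)}{\hat\Phi(\pi/2)}\approx\beta[\mathbb W_n].$$
For Lipschitz $\phi$, integration by parts gives
$$\sqrt k\int_{[0,\theta]}\phi\,d(\hat Q-Q)=\phi(\theta)\hat\beta(\theta)-\int_0^\theta\hat\beta\phi' .$$
Take $\phi=f$ and $\phi=f^2$, and recall that $\hat\beta(\pi/2)=0=\int f\,dQ$. We obtain
$$\sqrt k\,\bar f=-\int\beta[\mathbb W_n]f'+o_P(1)=O_P(1),\qquad\int(f-\bar f)^2d\hat Q\xrightarrow{P}\int f^2dQ>0,$$
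and $\int_{[0,\cdot]}(f-\bar f)\,d\hat Q\approx\int_0^\cdot f\,dQ$. Substituting in the definition of $\tilde Q$ yields
$$\sqrt k(\tilde Q-Q)\approx\gamma[\mathbb W_n].\tag{15}$$

**The parameter.** For $x\in[0,1]^2$, put
$$e_n(x)=\sqrt k(\hat\ell-\ell)(x)-\mathbb W_n(A_x)+\sum_j\dot\ell_j(x)\,\mathbb W_n(H_j(x_j)).$$
We have $|\hat\ell(x)-\hat\Gamma_n(A_x)|\le2/k$. If $x_1,x_2>0$, Proposition 3 therefore gives $E[1_{\Omega_n}|e_n(x)|]\to0$. If a coordinate is zero, the same holds because $|\hat\ell(x)-\ell(x)|\le1/k$ and the terms in $\mathbb W_n$ cancel.

For a bound uniform in $x$, note that the index sets $\{i:\hat Z_{ij}\le x_j\}$ and $\{i:Z_{ij}\le x_j\}$ are nested. Their sizes are $\lfloor kx_j\rfloor$ and $kx_j+\sqrt k\,\mathbb W_n(H_j(x_j))$. Hence
$$\sqrt k\,|(\hat\Gamma_n-\Gamma_n)(A_x)|\le2k^{-1/2}+\sum_j|\mathbb W_n(H_j(x_j))|.$$
With (4) and (5), this gives $\sup_{n,x}E|e_n(x)|<\infty$. By dominated convergence, $\int e_ng\,d\sigma=o_P(1)$. So (A3) gives $\sqrt k(\hat r-r_0)=I[\mathbb W_n]+o_P(1)=O_P(1)$, and then
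$$\sqrt k(Q_{\hat r}-Q)\approx\nabla Q\cdot I[\mathbb W_n].\tag{16}$$

Subtracting (16) from (15) gives $T_n=L_{r_0}[\mathbb W_n]+o_P(1)$. Corollary 5 completes the proof. ∎

## 7. Proof of Theorem B

**Continuity of the law.** Let $r\to r_0$, and use the coordinates with $x=(1,1)$. Since $\eta^{-\nu}$ is integrable, (A4) gives $\varphi_r\to\varphi_{r_0}$ and $\nabla\varphi_r\to\nabla\varphi_{r_0}$ in $L^1$. Since $\sin\theta\cos\theta\le\eta(\theta)^\nu$, (9) gives
$$\|h_r-h_{r_0}\|_\infty\to0,\qquad\|h_r-h_{r_0}\|_1=\|\varphi_r-\varphi_{r_0}\|_1\to0.\tag{17}$$

All coefficients in (2) converge uniformly in their arguments, and the denominators have positive limits:

- For $m_r$, $Q_r$, $\int_0^\theta f\,dQ_r$ and $\int f^2dQ_r$, use the $L^1$ convergence of $\varphi_r$.
- For $\dot\ell_{r,j}$, use (10), (17) and $a_j\ge1$.
- For $\nabla Q_r$, differentiate $\varphi_r=m_r\varrho_r$ and use $\int\nabla\varrho_r=\nabla Q_r(\pi/2)=0$. This gives $\nabla\varrho_r=(\nabla\varphi_r-\varrho_r\int\nabla\varphi_r)/m_r$, which converges in $L^1$.

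Together with the bound (13) applied to $h_r-h_{r_0}$, this shows that $\sup_\theta\|\mu_{r,\theta}-\mu_{r_0,\theta}\|_{TV}\to0$. As $\mathbb W^r$ is standard,
$$E\big|L_r[\mathbb W^r]-L_{r_0}[\mathbb W^r]\big|\le2\|q\|_1\sup_\theta\|\mu_{r,\theta}-\mu_{r_0,\theta}\|_{TV}\to0 .$$
By (6) and (7), $|\Lambda_r-\Lambda_{r_0}|(A_{(M,M)})\le M\|h_r-h_{r_0}\|_1\to0$. So the covariances of $\overline{\mathbb W^r}$ converge, and hence so do its finite-dimensional distributions. Corollary 5 now gives $L_r\to L_{r_0}$ in law.

**Continuity of the quantiles.** The process $G=G_{r_0}[\mathbb W^{r_0}]$ is a centred Gaussian element of the separable Banach space $L^1(q\,d\theta)$, and $L_{r_0}$ is its norm. If $G'$ is an independent copy, then $G\cos t+G'\sin t$ has the law of $G$. So if $\phi$ lies in the support of this law, then so does $(\cos t+\sin t)\phi$ for every $t$. By iteration, so does every multiple of $\phi$.

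The support of $L_{r_0}$ is therefore $\{0\}$ or $[0,\infty)$. In either case $\mathcal Q_{r_0}$ is continuous on $[0,1)$. Convergence in law gives $\mathcal Q_r(w)\to\mathcal Q_{r_0}(w)$ for $0<w<1$, and both sides vanish at $w=0$. Monotone functions that converge pointwise to a continuous function converge uniformly on compact intervals. Hence
$$\sup_{0\le w\le w_1}|\mathcal Q_r(w)-\mathcal Q_{r_0}(w)|\to0\qquad(r\to r_0).$$
Theorem B follows because $\hat r\to r_0$ in probability. ∎
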